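\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\newcommand{\bb}[1]{\mathbb{#1}}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Large complete minors in random subgraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erde, Kang and Krivelevich proved that if the edges of a graph of minimum degree at least $k$ are retained independently with probability $\frac{1+\varepsilon}{k}$, then with high probability the resulting graph has a complete minor of order $\Omega\big(\sqrt{k/\log k}\big)$. We give a short proof of this theorem. We grow a forest of bounded degree greedily until it gets stuck, and a single count then shows that its vertices span many edges of the host graph. The argument also bounds the probability of failure by $e^{-\Omega(\sqrt{k})}$.
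\end{abstract}

\maketitle

\section{Introduction}
Given a graph $G$ and $p\in[0,1]$, the random subgraph $G_p$ contains each edge of $G$ with probability $p$, independently of all other edges. The choice $G=K_k$ gives the binomial random graph $G(k,p)$, whose structure changes abruptly as $p$ passes $\frac1k$; see for example \cite{JLR00}.

Much of what happens above this point depends only on the degrees of the host graph being large. If $G$ is any graph with minimum degree $\delta(G)\geq k$ and $p=\frac{1+\varepsilon}{k}$ for a constant $\varepsilon>0$, then with high probability\footnote{That is, with probability tending to one as $k\to\infty$; we abbreviate this to whp.} $G_p$ has a path \cite{KS13}, and even a cycle \cite{KS14}, of length $\Omega(k)$, and $G_p$ is not planar \cite{FK13}.

This note concerns the \emph{Hadwiger number} $h(G)$, the largest $t$ such that $K_t$ is a minor of $G$. For the binomial random graph its order of magnitude was found by Fountoulakis, K\"uhn and Osthus.

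\begin{theorem}[\cite{FKO08}]\label{t:binomial}
For every constant $\varepsilon>0$, whp $h\left(G\left(k,\frac{1+\varepsilon}{k}\right)\right)=\Theta\big(\sqrt{k}\big)$.
\end{theorem}

Frieze and Krivelevich \cite{FK13} asked how large a complete minor can be guaranteed when the host is an arbitrary graph of minimum degree $k$. Erde, Kang and Krivelevich \cite[Theorem 2]{EKK21} answered this up to a factor of $\sqrt{\log k}$. We give a new proof of their theorem, which we state with the probability bound that our argument provides.

\begin{theorem}\label{t:main}
Fix $\varepsilon>0$, and let $p=\frac{1+\varepsilon}{k}$. For every graph $G$ with $\delta(G)\geq k$, with probability $1-e^{-\Omega(\sqrt{k})}$,
\[
h(G_p)=\Omega\left(\sqrt{\frac{k}{\log k}}\right).
\]
\end{theorem}

The implied constants depend only on $\varepsilon$, and the order of $G$ is unrestricted. It is also shown in \cite{EKK21}, by a different method, that the logarithm can be removed when $G$ has $O(k)$ vertices. We do not revisit that result here.

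The overall plan comes from \cite{FK13,EKK21}: find a random tree of bounded degree whose vertices span many edges of $G$, and then sprinkle on these edges. Most of the work in \cite{EKK21} goes into finding the tree. A small binary tree is first built by repeated trials. It is then extended layer by layer, while its frontier is kept proportional to its order. In each layer there are two ways in which a dense subgraph may appear, and if neither occurs then the growth of the layer is estimated using truncated binomial variables. We replace all of this by the following lemma.

\begin{lemma}\label{l:forest}
Fix $\varepsilon>0$ and a positive integer $D$ such that $(1+\varepsilon)\left(1-\frac2D\right)>1$. Let $\delta(G)\geq k$, let $p=\frac{1+\varepsilon}{k}$, and let $\ell\leq k$ be an integer tending to infinity with $k$. Then with probability $1-e^{-\Omega(\ell)}$ there is a rooted forest $F\subseteq G_p$ with $\ell$ components, in which every vertex has at most $D$ children, such that
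\[
e_G(V(F))\geq \frac{k|F|}{2D}.
\]
\end{lemma}

To prove it we grow $F$ for as long as we can, and look only at the final state. The bound on the number of children affects at most $|F|/D$ vertices. All edges from the other vertices to the outside have been tested, but the total number of tests is only about $|F|/p$, which is noticeably less than $k|F|$. So many edges must stay inside $V(F)$. Starting from $\ell$ roots at once makes an initial phase unnecessary.

Comparing the number of tests with the number of successes is an idea of Krivelevich and Sudakov \cite{KS13}, who used it to find long paths and large components; see \cite{CMW26} for a recent weighted version. Here it is applied to a search with bounded degrees, and it yields density. Krivelevich and Samotij \cite{KS14} showed in another way, by a union bound over vertex sets, that the large components together span many edges of the host (see also \cite{HY26}). Our deduction of Theorem \ref{t:main} from Lemma \ref{l:forest} is the contraction argument of \cite[Lemma 5]{EKK21}, without its pruning steps.

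Section \ref{s:prelim} collects three standard tools. Lemma \ref{l:forest} is proved in Section \ref{s:forest}, and Theorem \ref{t:main} in Section \ref{s:main}.

\subsection*{Notation}
Graphs are finite and simple, logarithms are natural, and $k$ is assumed to be large in terms of the fixed constants. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $e_G(S)$ for the number of edges with both ends in $S$. In a rooted forest each component has one root, and each vertex counts as one of its own descendants.

\section{Preliminaries}\label{s:prelim}
We quote two classical results, both also used in some form in \cite{EKK21}. The first is the theorem of Kostochka and Thomason.

\begin{lemma}[\cite{K84,T84}]\label{l:KT}
There is an absolute constant $c>0$ such that every graph $H$ with average degree at least $d\geq 2$ satisfies $h(H)\geq cd/\sqrt{\log d}$.
\end{lemma}

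The second is the Chernoff bound for the lower tail.

\begin{lemma}[{\cite[Theorems 2.1 and 2.8]{JLR00}}]\label{l:chernoff}
If $X$ is a sum of independent indicator variables with $\bb{E}(X)\geq\mu$, and $0<\eta<1$, then $\bb{P}\big(X\leq(1-\eta)\mu\big)\leq e^{-\eta^2\mu/2}$.
\end{lemma}

We also need a well-known way of cutting up a forest; compare \cite[Proposition 4.5]{KN06}.

\begin{lemma}\label{l:cut}
Let $D$ and $\ell$ be positive integers, and let $F$ be a rooted forest with $\ell$ components in which every vertex has at most $D$ children. Then $V(F)$ has a partition into at most $|F|/\ell+\ell$ parts, each of which is connected in $F$ and has at most $D\ell$ vertices.
\end{lemma}

\begin{proof}
While some vertex has at least $\ell$ descendants in the current forest, take a deepest such vertex and remove its descendants as one part. Each of its children has fewer than $\ell$ descendants, so this part has between $\ell$ and $1+D(\ell-1)\leq D\ell$ vertices. No removal increases the number of components. Hence, after at most $|F|/\ell$ removals, we are left with at most $\ell$ trees, each with fewer than $\ell$ vertices. These form the remaining parts.
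\end{proof}

\section{Dense forests: proof of Lemma \ref{l:forest}}\label{s:forest}
Initially let $F$ consist of any $\ell$ vertices of $G$, which are its roots. Call a vertex of $F$ \emph{full} if it has $D$ children. As long as $G$ has an untested edge $uv$ such that $u\in V(F)$ is not full and $v\notin V(F)$, take the first such edge in some fixed order and test whether it lies in $G_p$. If it does, add $v$ to $F$ as a child of $u$. Since $G$ is finite the process stops, say after $Q$ tests. Let $S$ be the final vertex set of $F$, and let $n=|S|\geq\ell$.

Every vertex has at most one parent, so at most $n/D$ vertices are full. As the process has stopped, every edge of $G$ from a non-full vertex of $S$ to $V(G)\setminus S$ has been tested. Summing the degrees in $G$ of the non-full vertices of $S$ therefore gives
\begin{equation}\label{e:count}
\left(1-\frac1D\right)kn\ \leq\ 2e_G(S)+Q.
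\end{equation}

It remains to bound $Q$. No edge is tested twice, so we may take the outcome of the $i$th test to be $X_i$, where $X_1,X_2,\ldots$ is an infinite sequence of independent indicator variables with mean $p$. Put
\[
\lambda=(1+\varepsilon)\left(1-\frac2D\right)>1
\qquad\text{and}\qquad
m(s)=\left\lceil\left(1-\frac2D\right)ks\right\rceil .
\]
The sum $X_1+\dots+X_{m(s)}$ has mean at least $\lambda s$. By Lemma \ref{l:chernoff} it is at most $s$ with probability at most $e^{-as}$, where $a=\frac{(\lambda-1)^2}{2\lambda}$. Since $\sum_{s\geq\ell}e^{-as}=e^{-\Omega(\ell)}$, with probability $1-e^{-\Omega(\ell)}$ we have
\begin{equation}\label{e:successes}
X_1+\dots+X_{m(s)}>s\qquad\text{for every integer } s\geq\ell.
\end{equation}
Suppose this holds. Exactly $n-\ell$ of our tests were successful, so \eqref{e:successes} with $s=n$ shows that $Q<m(n)$, that is, $Q<\left(1-\frac2D\right)kn$. Now \eqref{e:count} gives $2e_G(S)\geq kn/D$, as required.\qed

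\section{Large complete minors: proof of Theorem \ref{t:main}}\label{s:main}
By monotonicity we may assume that $\varepsilon\leq1$. Let $p_1=\frac{1+\varepsilon/2}{k}$ and $p_2=\frac{\varepsilon}{2k}$, and let $G_{p_1}$ and $G_{p_2}$ be independent. Their union contains each edge of $G$ independently with probability at most $p_1+p_2=p$, so it suffices to find the minor in $G_{p_1}\cup G_{p_2}$.

Fix a positive integer $D$ with $\left(1+\frac{\varepsilon}{2}\right)\left(1-\frac2D\right)>1$, and let $\ell=\lfloor\sqrt{k}/D\rfloor$. By Lemma \ref{l:forest}, applied with $\varepsilon/2$ in place of $\varepsilon$, with probability $1-e^{-\Omega(\sqrt{k})}$ the graph $G_{p_1}$ contains a forest $F$ as described there. Condition on such an outcome of $G_{p_1}$, and let $n=|F|$. Since $\binom n2\geq\frac{kn}{2D}$, we have $n\geq k/D\geq\ell^2$. So Lemma \ref{l:cut} partitions $V(F)$ into sets $A_1,\ldots,A_r$, each connected in $F$, with
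\[
|A_i|\leq\sqrt{k}\qquad\text{and}\qquad r\leq\frac n\ell+\ell\leq\frac{2n}{\ell}.
\]
For $i<j$ let $e_{ij}$ be the number of edges of $G$ between $A_i$ and $A_j$, and note that $e_{ij}\leq k$. At most $n\sqrt{k}/2$ edges have both ends in the same part, and so
\begin{equation}\label{e:cross}
\sum_{i<j}e_{ij}\ \geq\ \frac{kn}{2D}-\frac{n\sqrt{k}}{2}\ \geq\ \frac{kn}{4D}.
\end{equation}

Define a graph $H$ on $\{1,\ldots,r\}$ by joining $i$ to $j$ whenever $G_{p_2}$ has an edge between $A_i$ and $A_j$. As the parts are connected in $G_{p_1}$, the graph $H$ is a minor of $G_{p_1}\cup G_{p_2}$. Its edges appear independently, and since $p_2e_{ij}\leq1$, the edge $ij$ appears with probability
\[
1-(1-p_2)^{e_{ij}}\ \geq\ 1-\exp(-p_2e_{ij})\ \geq\ \frac{p_2e_{ij}}{2}.
\]
By \eqref{e:cross} we get $\bb{E}(e(H))\geq\mu:=\frac{\varepsilon n}{16D}$. Lemma \ref{l:chernoff} then shows that $e(H)\geq\mu/2$ with probability at least $1-e^{-\mu/8}=1-e^{-\Omega(k)}$. In that case $H$ has average degree at least
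\[
\frac{\mu}{r}\ \geq\ \frac{\varepsilon\ell}{32D}\ =\ \Omega\big(\sqrt{k}\big),
\]
and Lemma \ref{l:KT} gives $h(G_{p_1}\cup G_{p_2})\geq h(H)=\Omega\big(\sqrt{k/\log k}\big)$.\qed

\end{document}
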